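# Tropical compactifications from Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gubler's *A guide to tropicalizations* proves two main results over an arbitrary valued field. Every closed subscheme of a torus has a tropical compactification. A toric compactification meets all orbits properly exactly when its fan is supported on the tropical cone. We give short, self-contained proofs of both. Flatness comes from Cramer's rule, which exhibits the coordinate ring as a directed union of free modules. We use no Hilbert scheme, analytic geometry or balancing condition.

## 1. Introduction

### Setting

Let $(K,v)$ be a field with a real valuation, possibly trivial, with value group $\Gamma$, valuation ring $K^\circ$ and residue field $\tilde K$. Let $M$ be a lattice of rank $n$ with dual $N$. Put $T=\operatorname{Spec}K[M]$ and $\mathbb T=\operatorname{Spec}K^\circ[M]$. Let $X=\operatorname{Spec}A$, with $A=K[M]/I$, be any nonempty closed subscheme of $T$. We write $\equiv$ for congruence modulo $I$.

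Put $H=N_{\mathbb R}\times\mathbb R_{\ge0}$. If $v$ is trivial, the last factor plays no role and we put $H=N_{\mathbb R}\times\{0\}$ instead. A *term* is an element $m=\alpha\chi^u$ with $\alpha\in K^\times$ and $u\in M$. Its *weight* at $w=(\omega,s)\in H$ is
$$\langle m,w\rangle=s\,v(\alpha)+\langle u,\omega\rangle .$$
We say that $m$ is positive, is nonnegative or vanishes at $w$ according to its weight.

The *tropical cone* $\mathcal T\subset H$ consists of the points $w$ for which there are a field $L\supset K$, a point $x\in X(L)$ and a real valuation $\nu$ on $L$ with $\nu(m(x))=\langle m,w\rangle$ for all terms $m$. It is called $\operatorname{Trop}_W(X)$ in [G]. For nontrivial $v$, its slice at $s=1$ is $\operatorname{Trop}_v(X)$.

A *cone* $\sigma\subset H$ is the set where finitely many *defining terms* are nonnegative. If $v$ is nontrivial, we always include among them a fixed $\pi\in K^\times$ with $v(\pi)>0$. We write $\sigma^\circ$ for the relative interior, and $\delta(\sigma)$ for the dimension of a nonempty slice $\sigma^\circ\cap\{s=\text{const}\}$.

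A term that is nonnegative on $\sigma$ either vanishes on $\sigma$ or is positive on $\sigma^\circ$. Let $R_\sigma$ be the ring of sums of terms nonnegative on $\sigma$. Let $\mathfrak m_\sigma$ be the ideal of sums of terms positive on $\sigma^\circ$. Put
$$U_\sigma=\operatorname{Spec}R_\sigma,\qquad Z_\sigma=\operatorname{Spec}R_\sigma/\mathfrak m_\sigma .$$

An *admissible fan* $\Sigma$ is a finite fan of cones containing no lines. Its charts $U_\sigma$ glue to the toric scheme $Y_\Sigma$ over $K^\circ$, whose orbits are the $Z_\sigma$ (Lemma 1). The closure $\mathcal X$ of $X$ in $Y_\Sigma$ has charts $\operatorname{Spec}A_\sigma$, where $A_\sigma$ is the image of $R_\sigma$ in $A$.

### The Gröbner fan

Choose $b_0,\dots,b_r\in M$ whose differences generate $M$. Map $S=K[z_0,\dots,z_r]$ to $K[M]$ by $z_i\mapsto\chi^{b_i}$, and let $\chi^{u(a)}$ be the image of a monomial $a$. Let $I_l$ be the kernel of $S_l\to A$, and put $V_l=S_l/I_l$.

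A *basis* of $V_l$ will always mean a basis $E$ consisting of monomials. Let $D_E\in K^\times$ be its determinant relative to a fixed basis, and define the term
$$P_E=D_E\prod_{e\in E}\chi^{-u(e)} .$$
The *Gröbner fan* $\mathcal G_k$ consists of the cones
$$\{w\in H:\langle P_E,w\rangle\le\langle P_{E'},w\rangle\text{ for all bases }E'\text{ of }V_k\}$$
and their faces, where $E$ runs over the bases of $V_k$.

For large $k$ this is the Gröbner fan of [G, §10], which is defined by the valuations and torus weights of the Plücker coordinates of $I_k$. Indeed, the coordinate indexed by the complement of $E$ is $\pm D_E$ up to a common factor, and its torus weight is $-\sum_{e\in E}u(e)$ up to a common summand. The choice of base point allowed there only multiplies $D_E$ by a unit of $K^\circ$.

### The theorems

**Theorem A** ([G, Theorem 12.3, with 10.14 and 10.17]). *For all sufficiently large $k$, the set $\mathcal T$ is the support of a subfan of $\mathcal G_k$. For every admissible fan $\Sigma$ subdividing this subfan, the multiplication map*
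$$\mu:\mathbb T\times_{K^\circ}\mathcal X\to Y_\Sigma$$
*is faithfully flat. Such fans exist.*

It follows that $\Sigma$ is a tropical fan in the sense of [G, Definition 12.1], also for nonreduced $X$. The family required there is the image of $\mathbb T\times\mathcal X$ under the automorphism $(t,y)\mapsto(t^{-1},ty)$ of $\mathbb T\times Y_\Sigma$.

Our bound on $k$ depends only on $r$ and the Hilbert function $l\mapsto\dim V_l$. Subschemes of $\mathbb P^r$ with a given Hilbert polynomial have only finitely many Hilbert functions, so this agrees with the meaning of "sufficiently large" in [G].

Suppose $X$ has pure dimension $d$. We say that $\mathcal X$ *meets $Z_\sigma$ properly* if $\mathcal X\cap Z_\sigma$ is nonempty and has dimension $d-\delta(\sigma)$.

**Theorem B** ([G, Theorem 14.9]). *Let $X$ have pure dimension $d$ and let $\Sigma$ be admissible. The following are equivalent.*

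* *(a) $\mathcal X$ is universally closed over $K^\circ$ and meets every orbit properly.*
* *(b) $|\Sigma|=\mathcal T$.*

*If $\Gamma$ is discrete or divisible, $\mathcal X$ is universally closed if and only if it is proper. For any $\Gamma$, universal closedness implies that the special fibre of $\mathcal X$ is nonempty and proper. The converse holds if $v$ is trivial or $\operatorname{Trop}_v(X)$ is connected.*

In [G], condition (a) is stated using the special fibre, with no connectedness hypothesis. Some hypothesis is needed. Take $X=\{1,\pi\}\subset\mathbb G_m$, and let $\Sigma$ consist of the origin and the ray through $(0,1)$. Then $Y_\Sigma=\mathbb T$, the special fibre of $\mathcal X$ is one point, and both orbits are met properly. But $(1,1)\in\mathcal T\setminus|\Sigma|$.

The proof in [G] invokes a part of its Proposition 11.12 that assumes $X$ geometrically connected. That assumption implies that $\operatorname{Trop}_v(X)$ is connected (see [CP]), so Theorem B covers this case.

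### Previous proofs, and what is new

Tevelev [T] proved Theorem A for varieties over a trivially valued algebraically closed field. Luxton and Qu [LQ] treated discrete valuations, and Gubler proved the general case. Tevelev and Gubler obtain flatness from the universal family over a Hilbert scheme. In the general case this also requires non-normal projective toric schemes over $K^\circ$, reduction of affinoid algebras, and a lifting theorem for schemes that need not be of finite type [G, §§4, 6, 9–11].

For the trivial valuation, Theorem B is due to Sturmfels and Tevelev [ST] and to Tevelev; see [H, Theorem 2.4]. The short argument in [H] proves (b)⇒(a) from the Bieri–Groves theorem, Tevelev's properness criterion and the Cohen–Macaulay property of toric varieties. Gubler's general proof, which credits Payne, uses Theorem A, the Bieri–Groves theorem, a computation of the tropicalizations of the boundary strata, and the balancing condition.

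What is new here is the proofs. They work at once for every $(K,v)$ and use no result of [G].

* Theorem A follows from one statement of linear algebra, Proposition 3, which gives both the subfan and the flatness. Beyond elementary algebra and convexity, the proof uses only Hilbert's basis theorem and Zorn's lemma. All of it is in §2.
* For Theorem B, Farkas' lemma replaces the lifting theory (Lemma 7). Extending one monomial valuation replaces the balancing condition (Lemma 9).

Several ingredients are known, and we reprove them. The construction of Gröbner complexes from minors and finitely many monomial ideals is in [MS, §2.5]. The leading monomials we use are those of Chan and Maclagan [CM]. For the trivial valuation, freeness of a Gröbner family on standard monomials appears in [BMN, Theorem 3.14]. Lemma 2 is a form of the fundamental theorem of tropical geometry, proved by the minimal seminorm method of [Bg] and [Bk, Theorem 1.2.1]. Lemma 9(ii) is related to the total concavity of Bieri and Groves [BG].

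For Theorem B we use the lemmas of Farkas and Gordan, the standard extension theorems for valuations, and three general facts about schemes.

* **(V)** Let $\mathcal W$ be a quasi-compact separated scheme over a ring $R$, with a dense quasi-compact open subscheme $W$. Then $\mathcal W$ is universally closed over $R$ if and only if, for every valuation ring $O$ over $R$ with fraction field $L$, every point of $W(L)$ extends to $\mathcal W(O)$ [St, 01KF, 0894].
* **(D)** If an irreducible scheme is of finite type and surjective over a valuation ring, its special and generic fibres have the same dimension [St, 0B2J].
* **(C)** In an integral separated scheme of finite type over a field, the complement of a nonempty affine open set is empty or of pure codimension one [St, 0BCV].

## 2. Proof of Theorem A

**Lemma 1.** *Let $\sigma$ be a cone.*

1. *If a term $m\in R_\sigma$ cuts out the face $\rho$, then $R_\rho=R_\sigma[1/m]$. Every face arises in this way.*
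2. *$U_\sigma$ is the disjoint union of the $Z_\rho$, for $\rho$ a face of $\sigma$.*
3. *$R_\sigma/\mathfrak m_\sigma$ is a Laurent polynomial ring in $n-\delta(\sigma)$ terms with independent exponents. Its ground field is $K$ if $\sigma\subset\{s=0\}$, and $\tilde K$ otherwise.*

*Proof.* (1) If $m'$ is nonnegative on $\rho$, then for large $j$ the term $m'm^j$ is nonnegative on each of finitely many generators of $\sigma$. Every face is cut out by a product of defining terms.

(2) By (1), $Z_\sigma$ is the complement in $U_\sigma$ of the charts of the proper faces. Also $U_\rho\cap U_{\rho'}=U_{\rho\cap\rho'}$. So a point lies in $Z_\rho$ exactly when $\rho$ is the smallest face whose chart contains it.

(3) The defining terms that vanish on $\sigma$ cut out its linear span. Hence the exponents of all terms vanishing on $\sigma$ form a lattice of rank $n-\delta(\sigma)$. The $M$-graded ring $R_\sigma/\mathfrak m_\sigma$ is one-dimensional over the stated field in these degrees, and zero in all others. Take as variables vanishing terms whose exponents form a basis of this lattice. ∎

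**Lemma 2.** *A point $w\in H$ lies outside $\mathcal T$ if and only if $1\equiv\sum m_i$ for some terms $m_i$ positive at $w$.*

*Proof.* Such a relation excludes $w$ from $\mathcal T$ by the ultrametric inequality. Suppose there is none.

Call $p:A\to\mathbb R_{\ge0}$ a seminorm if it is ultrametric and submultiplicative, with $p(0)=0$ and $p(1)=1$. By assumption,
$$\|a\|=\inf\Big\{\max_i e^{-\langle m_i,w\rangle}: a\equiv\sum m_i\Big\}$$
is a seminorm. By Zorn's lemma there is a minimal seminorm $p\le\|\cdot\|$.

The function $a\mapsto\lim_j p(a^j)^{1/j}$ is a seminorm, by the binomial formula, and is at most $p$. So it equals $p$, and $p(c^j)=p(c)^j$ for all $c$. If $p(c)\ne0$, the decreasing limit $a\mapsto\lim_j p(ac^j)/p(c)^j$ is then also a seminorm at most $p$. It too equals $p$, which gives $p(ac)=p(a)p(c)$. This equality is trivial if $p(c)=0$.

Thus $-\log p$ defines a real valuation on the fraction field of $A/\ker p$. The inequality $p(m)\le e^{-\langle m,w\rangle}$ holds for every term $m$ and for its inverse, so it is an equality. Hence $w\in\mathcal T$. ∎

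**Proposition 3.** *Let $k$ be sufficiently large, and let $\sigma$ be a cone contained in a cone of $\mathcal G_k$. For every $l\ge k$ there is a basis $E$ of $V_l$ with the following property. If a monomial $a$ of degree $l$ is written $a=\sum_{e\in E}c_{ae}e$ in $V_l$, then*
$$t_{ae}:=c_{ae}\,\chi^{u(e)-u(a)}\in R_\sigma\qquad\text{for all }e\in E.$$

*Proof.* Fix $w\in H$ and any degree $l$. Among the bases of $V_l$ minimizing $\langle P_E,w\rangle$, choose $E=E_l(w)$ with $\prod_{e\in E}e$ lexicographically smallest. Break any remaining tie by a fixed rule.

If $a\notin E$ and $c_{ae}\neq0$, then $E'=E\cup\{a\}\setminus\{e\}$ is a basis. Cramer's rule gives $t_{ae}=\pm P_{E'}/P_E$. By the choice of $E$,
$$\langle t_{ae},w\rangle\ge0,\quad\text{with equality only if }a>_{\rm lex}e. \tag{1}$$

Give a summand $c\,a$ of a form the weight $\langle c\chi^{u(a)},w\rangle$. Define the *leading monomial* of a nonzero form as the lexicographically largest monomial among its summands of least weight. This commutes with multiplication by monomials. So the leading monomials of the forms in $\bigoplus I_l$ span a monomial ideal $J_w\subset S$.

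The forms $a-\sum_e c_{ae}e$, for $a\notin E$, span $I_l$. By (1), they have the distinct leading monomials $a$. By the ultrametric inequality, any nonzero linear combination of them has one of these as its leading monomial. Therefore
$$E_l(w)=\{\text{monomials of degree }l\text{ not in }J_w\}. \tag{2}$$
In particular, all the $J_w$ have the same Hilbert function.

Only finitely many monomial ideals have a given Hilbert function. Otherwise, a diagonal argument gives a sequence of distinct such ideals that is eventually constant in each degree. Its limit is an ideal with the same Hilbert function. Being finitely generated, the limit is contained in almost all members of the sequence, and so equals them. This is a contradiction.

Take $k$ at least as large as the degrees of the generators of these finitely many ideals. By (2), $E_k(w)$ then determines $E_l(w)$ for all $l\ge k$.

Since $\sigma$ lies in a cone of $\mathcal G_k$, the set of minimizing bases of $V_k$ is constant on $\sigma^\circ$. Hence $E_k(w)$, and with it $E_l(w)$, is constant on $\sigma^\circ$. For this basis, (1) shows that each nonzero $t_{ae}$ is nonnegative on $\sigma^\circ$, and so on $\sigma$. For $a\in E$, each $t_{ae}$ is $0$ or $1$. ∎

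Fix such a $k$ from now on. The differences of the $b_i$ generate $M$, so clearing denominators gives:

$(*)$ Every finite subset of $M$ lies in a translate of $\{u(a):\deg a=l\}$ for some $l\ge k$.

**Corollary 4.** *Let $\sigma$ be as in Proposition 3. Either $\sigma\subset\mathcal T$, or $1\in I+\mathfrak m_\sigma$. In the second case $\sigma^\circ\cap\mathcal T=\emptyset$.*

*Proof.* Let $w\in\sigma\setminus\mathcal T$. By Lemma 2, $1\equiv\sum m_i$ with $m_i=\alpha_i\chi^{u_i}$ positive at $w$. By $(*)$, there are monomials $a,a_i$ of one degree $l\ge k$ with $u(a_i)-u(a)=u_i$. Then $a=\sum\alpha_ia_i$ in $V_l$, so
$$t_{ae}=\sum_i m_i\,t_{a_ie}.$$
Thus each nonzero $t_{ae}$ is positive at $w$, and therefore lies in $\mathfrak m_\sigma$. But $1\equiv\sum_e t_{ae}$. The last assertion follows from Lemma 2. ∎

**Proof of Theorem A.** Every point of $H$ lies in the relative interior of a cone of $\mathcal G_k$. By Corollary 4, $\mathcal T$ is therefore the support of a subfan. Cutting its cones by the coordinate hyperplanes of $N_{\mathbb R}$ gives an admissible subdivision.

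Let $\Sigma$ be any admissible subdivision and let $\sigma\in\Sigma$. Over $U_\sigma$, the map $\mu$ is given by the graded homomorphism
$$R_\sigma\to C:=\bigoplus_{u\in M}A_\sigma\,y^u,\qquad \alpha\chi^u\mapsto[\alpha\chi^u]\,y^u,$$
where brackets denote classes in $A$. The elements $y^u$ generate $C$ as an $R_\sigma$-module.

*Flatness.* For $l\ge k$, let $C_l$ be the submodule generated by the $y^{-u(a)}$ with $\deg a=l$. Take $E$ from Proposition 3. Since $\sum_e t_{ae}\equiv1$, we have in the $R_\sigma$-module $C$
$$y^{-u(a)}=\sum_{e\in E}t_{ae}\cdot y^{-u(e)} .$$
So the $y^{-u(e)}$ generate $C_l$.

They are also independent. The degree $u$ part of a relation among them reads $\sum_e\alpha_e[\chi^{u+u(e)}]=0$ with $\alpha_e\in K$. As $[\chi^u]$ is a unit of $A$ and $E$ is a basis, all $\alpha_e$ vanish.

Hence $C_l$ is free. By $(*)$, $C$ is the directed union of the free modules $y^uC_l$. So it is flat.

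*Surjectivity.* If $1\in\mathfrak m_\sigma C$, then setting all $y^u=1$ gives $1\in I+\mathfrak m_\sigma$. This is impossible because $\sigma\subset\mathcal T$. So $C/\mathfrak m_\sigma C$ is a nonzero graded module over $R_\sigma/\mathfrak m_\sigma$. Every nonzero homogeneous element of this ring is a unit, so the module is free, hence faithfully flat. The image of $\mu$ therefore contains $Z_\sigma$. By Lemma 1, these sets cover $Y_\Sigma$. ∎

## 3. Orbits and properness

From now on $\Sigma$ is an arbitrary admissible fan.

**Lemma 5.** *If a term $m$ is nonnegative on the cone with defining terms $a_i$, then $m^j=\gamma\prod a_i^{n_i}$ for some integers $j\ge1$, $n_i\ge0$ and some $\gamma\in K^\circ$.*

*Proof.* Write $m=\alpha\chi^u$ and $a_i=\alpha_i\chi^{u_i}$. Consider the function $\sum\lambda_iv(\alpha_i)$ on the rational polyhedron $\{\lambda\ge0:\sum\lambda_iu_i=u\}$. By Farkas' lemma it takes the value $v(\alpha)$. It is either unbounded below or minimal at a vertex. In both cases it is at most $v(\alpha)$ at some rational point. Clear denominators. ∎

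**Lemma 6.** *$Y_\Sigma$ is separated and its fibres are of finite type. If $\Gamma$ is discrete or divisible, $Y_\Sigma$ is of finite type over $K^\circ$.*

*Proof.* Let $m$ cut out the face $\rho=\sigma\cap\sigma'$ of $\sigma$. By Lemma 5, a power of $m^{-1}$ lies in $R_\sigma R_{\sigma'}$. So $R_\sigma\otimes R_{\sigma'}\to R_\rho=R_\sigma[1/m]$ is onto. This proves separatedness.

If $\sigma\subset\{s=0\}$, then $R_\sigma$ is finitely generated over $K$ by Gordan's lemma. It is then finitely generated over $K^\circ$, since $K$ is $K^\circ[1/\pi]$ or $K^\circ$. These charts cover the generic fibre. If $\Gamma$ is discrete, Gordan's lemma in $M\times\Gamma$ handles every $\sigma$.

In the remaining case $\Gamma$ is dense, and $\Delta=\sigma\cap\{s=1\}$ is a nonempty polyhedron without lines. Let $(p,1)$ be a vertex. Modulo units of $K^\circ$, the terms of $R_\sigma$ vanishing there are the points of the lattice $\{u:\langle u,p\rangle\in\Gamma\}$ in a rational cone. So they form a finitely generated monoid.

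Any term of $R_\sigma$ that vanishes at no vertex has a minimum weight $\varepsilon>0$ on $\Delta$, attained at a vertex. As $\Gamma$ is dense, this term is zero on the special fibre. If $\Gamma$ is divisible, the vertices have $p\in N\otimes\Gamma$, so $\varepsilon\in\Gamma$. The term is then a $K^\circ$-multiple of a term of $R_\sigma$ vanishing at a vertex. Both finiteness claims follow. ∎

The next lemma replaces an arbitrary valuation by a real one.

**Lemma 7.** *Let $x\in X(L)$, and let $\nu$ be a valuation of any rank on $L$ that is nonnegative on $K^\circ$. For every finite set $\Theta$ of terms, there is $w\in\mathcal T$ such that $\langle m,w\rangle$ and $\nu(m(x))$ have the same sign ($+$, $0$ or $-$) for all $m\in\Theta$.*

*Proof.* For each $\rho\in\mathcal G_k$ not contained in $\mathcal T$, Corollary 4 gives a relation $1\equiv\sum m_i$ with all $m_i$ positive on $\rho^\circ$. Add these finitely many terms to $\Theta$, add $\pi$ if $v$ is nontrivial, and close $\Theta$ under inverses.

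Let $\sigma$ be the cone defined by those $m\in\Theta$ with $\nu(m(x))\ge0$, and take $w\in\sigma^\circ$. If $\nu(m(x))=0$, both $m$ and $m^{-1}$ are defining terms, so $m$ vanishes at $w$. If $\nu(m(x))>0$, Lemma 5 shows that $m^{-1}$ cannot be nonnegative on $\sigma$, so $m$ is positive at $w$. The negative case follows by inversion.

Finally, if $w\notin\mathcal T$, then $w\in\rho^\circ$ for one of the cones $\rho$ above. This gives $1=\sum m_i(x)$ with all $\nu(m_i(x))>0$, which is absurd. ∎

**Proposition 8.**

1. *If $\mathcal X$ meets $Z_\sigma$, then $\mathcal T$ meets $\sigma^\circ$.*
2. *$\mathcal X$ is universally closed over $K^\circ$ if and only if $\mathcal T\subset|\Sigma|$.*

*Proof.* (1) Since $A_\sigma\subset A$, a point of $\mathcal X\cap Z_\sigma$ is a specialization of a point $x$ of $X$. So it is the centre of a valuation $\nu$ on the residue field of $x$. This valuation is positive on $\mathfrak m_\sigma$. It is zero on the terms vanishing on $\sigma$, because they are units of $R_\sigma$. Lemma 7, applied to the defining terms of $\sigma$, gives a point of $\mathcal T\cap\sigma^\circ$.

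(2) Let $x\in X(L)$, and let $O\supset K^\circ$ be the ring of a valuation $\nu$ on $L$. The point $x$ extends to $\mathcal X(O)$ if and only if it maps some $R_\sigma$ into $O$. By Lemma 5, this means that $\nu(m(x))\ge0$ for all defining terms $m$ of some $\sigma\in\Sigma$.

If $\mathcal T\subset|\Sigma|$, this always holds, by Lemma 7 applied to the defining terms of all cones of $\Sigma$. Conversely, if $(x,\nu)$ represents $w\in\mathcal T$, the condition says that $w\in|\Sigma|$. Now apply (V). ∎

## 4. The equivalence in Theorem B

Assume that $X$ has pure dimension $d$.

**Lemma 9.** *Let $w=(\omega,s)\in\mathcal T$.*

* *(i) If $w\in\sigma^\circ$ with $\sigma\in\Sigma$, then $\mathcal X\cap Z_\sigma$ is nonempty and has dimension at least $d-\delta(\sigma)$.*
* *(ii) Let $\Lambda_w$ be the set of $\eta\in N_{\mathbb R}$ such that $(\omega+\varepsilon\eta,s)\in\mathcal T$ for all small $\varepsilon>0$. Some linear map $N_{\mathbb R}\to\mathbb R^d$ maps $\Lambda_w$ onto $\mathbb R^d$.*

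*Proof.* Represent $w$ by $x\in X(L)$ and a real valuation with ring $O$ and residue field $F$. Take an irreducible component of $x^{-1}X_L$ through the identity. Its closure in $\operatorname{Spec}O[M]$ contains the identity section. By (D), the special fibre of this closure contains an integral closed subscheme $W\subset\operatorname{Spec}F[M]$ of dimension $d$.

For a term $m=\alpha\chi^u$ nonnegative at $w$, put $\bar m=\overline{m(x)}\,\chi^u\in F[M]$. This is zero exactly when $m$ is positive at $w$. By the construction of $W$,
$$\sum m_i\in I\text{ with all }m_i\text{ nonnegative at }w\quad\Longrightarrow\quad\sum\bar m_i=0\text{ on }W. \tag{3}$$

(i) The rule $m\mapsto\bar m$ defines a morphism $\operatorname{Spec}F[M]\to(Z_\sigma)_F$. By Lemma 1(3), it is a monomial map whose fibres have dimension $\delta(\sigma)$. By (3), it maps $W$ into $(\mathcal X\cap Z_\sigma)_F$. The claim follows.

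(ii) Choose characters $\chi^{u_1},\dots,\chi^{u_d}$ forming a transcendence basis of $F(W)$ over $F$. Let $\lambda\in\mathbb R^d$. The monomial valuation that is trivial on $F$ and gives $\chi^{u_j}$ the value $\lambda_j$ extends to a real valuation $\nu'$ on $F(W)$. Define $\eta$ by $\langle u,\eta\rangle=\nu'(\chi^u)$. Then $\langle u_j,\eta\rangle=\lambda_j$, so it suffices to show that $\eta\in\Lambda_w$.

For small $\varepsilon>0$, the points $(\omega+\varepsilon\eta,s)$ lie in the relative interior of a single cone $\rho\in\mathcal G_k$. Suppose $\rho\not\subset\mathcal T$. Corollary 4 gives $1\equiv\sum m_i$ with all $m_i$ positive at these points. Each $m_i$ is either positive at $w$, or vanishes at $w$ and has $\nu'(\bar m_i)>0$. By (3), $1$ is then a sum of elements of $F(W)$ of positive value, which is absurd. ∎

**Proof of (a)⇒(b).** Proposition 8(2) gives $\mathcal T\subset|\Sigma|$. Let $\sigma$ be a maximal cone of $\Sigma$. We must show that $\sigma\subset\mathcal T$.

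Proper intersection forces $\delta(\sigma)\le d$. By Proposition 8(1), $\mathcal T$ meets some slice $\tau=\sigma^\circ\cap\{s=\text{const}\}$. Let $\Lambda\subset N_{\mathbb R}$ be the linear space parallel to $\tau$, so $\dim\Lambda\le d$.

Let $w\in\tau\cap\mathcal T$. Near $w$, the support $|\Sigma|$ coincides with $\sigma$, so $\Lambda_w\subset\Lambda$. The linear map of Lemma 9(ii) is therefore surjective on $\Lambda$, hence bijective on $\Lambda$. It follows that $\Lambda_w=\Lambda$.

So $\mathcal T$ meets each line segment in $\tau$ in a relatively open set. It is also closed, by Theorem A. Hence $\tau\subset\mathcal T$. Since $\mathcal T$ is closed and stable under scaling, $\sigma\subset\mathcal T$. ∎

**Proof of (b)⇒(a).** By Proposition 8(2), $\mathcal X$ is universally closed. By Lemma 6, its fibres are proper. In view of Lemma 9(i), it remains to prove
$$\dim(\mathcal X\cap Z_\sigma)\le d-\delta(\sigma). \tag{4}$$

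First, $\delta(\sigma)\le d$. Indeed, any $d+1$ torus coordinates satisfy a nonzero polynomial relation on $X$. At each point of $\mathcal T$, two terms of this relation have equal weight. So the projection of a slice of $\mathcal T$ to these coordinates lies in finitely many hyperplanes.

We prove (4) by descending induction on $\dim\sigma$. Let $W$ be a reduced irreducible component of $\mathcal X\cap Z_\sigma$, of dimension $e$. The case $e=0$ has just been settled, so let $e>0$.

The closure $\overline W$ of $W$ in its fibre of $\mathcal X$ is proper, while $W$ is affine. So $\overline W\setminus W$ is nonempty, and by (C) it has dimension $e-1$.

Suppose this boundary meets $Z_\rho$. Then the open set $U_\rho$ meets $W$, so $\sigma$ is a face of $\rho$. Also $\rho\ne\sigma$, because $W$ is closed in $U_\sigma$. The two orbits lie in the same fibre, so $\delta(\rho)\ge\delta(\sigma)+1$. By induction, $e-1\le d-\delta(\sigma)-1$. ∎

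## 5. The remaining assertions of Theorem B

If $\Gamma$ is discrete or divisible, Lemma 6 shows that universal closedness and properness of $\mathcal X$ are equivalent. For any $\Gamma$, a universally closed $\mathcal X$ maps onto $\operatorname{Spec}K^\circ$. Its special fibre is therefore nonempty, and it is proper by Lemma 6.

For trivial $v$ the special fibre is $\mathcal X$ itself, and the converse is immediate. So assume that $v$ is nontrivial, that $\mathcal T_1=\mathcal T\cap\{s=1\}$ is connected, and that the special fibre is nonempty and proper. By Proposition 8(2), we must show that $\mathcal T\subset|\Sigma|$.

*Points with $s>0$.* The set $\mathcal T_1\cap|\Sigma|$ is closed, and it is nonempty by Proposition 8(1). It suffices to show that it is open in $\mathcal T_1$. Suppose that points $w_j\in\mathcal T_1\setminus|\Sigma|$ converge to a point $w$ of a cone $\sigma\in\Sigma$.

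Represent $w_j$ by $x_j\in X(L_j)$, and take a nonprincipal ultraproduct. This gives a point $x\in X(L)$ and a valuation $\nu$ on $L$, with ring $O$ and values in an ultrapower of $\mathbb R$. For each term $m$, the value $\nu(m(x))$ is the class of the sequence $\langle m,w_j\rangle$. It is infinitesimally close to $\langle m,w\rangle$.

Let $O'\supset O$ be the valuation ring of elements whose value is nonnegative or infinitesimal, and let $\mathfrak n$ be its maximal ideal. Then $x$ maps $R_\sigma$ into $O'$, and $\pi\in\mathfrak n$. So $x$ reduces to an $O'/\mathfrak n$-point of the special fibre.

By properness, this point extends over the valuation ring $O/\mathfrak n$, inside some chart $U_\rho$. Thus $x$ maps $R_\rho$ into $O'$ with residues in $O/\mathfrak n$, that is, into $O$. The finitely many defining terms of $\rho$ are then all nonnegative at some $w_j$. This contradicts $w_j\notin|\Sigma|$.

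*Points with $s=0$.* Represent $w\in\mathcal T\cap\{s=0\}$ by a point $x$ and a valuation ring $O\supset K$. Extend $v$ to the residue field of $O$. The preimage of the resulting valuation ring is a valuation ring $O''\subset O$ with $O''\cap K=K^\circ$.

Apply Lemma 7 to $O''$ and the defining terms of all cones of $\Sigma$. These include $\pi$, so the resulting point of $\mathcal T$ has $s>0$. By the previous case it lies in some $\sigma\in\Sigma$. The defining terms of $\sigma$ therefore take values in $O''\subset O$ at $x$. Hence $w\in\sigma$. ∎
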